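\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{mainprop}{Proposition~\ref{prop:homology}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{questions}[thm]{Questions}

\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\hP}{\widehat P}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\PolR}{\mathrm{PolR}}
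\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Seq}{\mathrm{Seq}}

\title{A Short Proof of the DG-Enhanced\\
Brundan--Kleshchev--Rouquier Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maksimau and Vaz proved that their DG-enhanced affine Hecke algebras, degenerate
or not, become isomorphic to DG-enhanced KLR algebras upon completion. We derive
this theorem from one identity: the classical Brundan--Kleshchev--Rouquier change
of generators multiplies the quartic relation for the odd generator by a unit.
The proof uses no basis and no representation of either enhanced algebra. We also
compute the homology of the enhanced Hecke algebras directly, by factoring the
underlying complex as a tensor product.

\medskip\noindent
\emph{Mathematics Subject Classification:} 20C08; 16E45.
\end{abstract}

\section{Introduction}

KLR algebras were introduced by Khovanov and Lauda~\cite{KL} and by
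Rouquier~\cite{R1} in order to categorify quantum groups. In type $A$ they give
graded presentations of Hecke algebras. This is the BKR isomorphism, found by
Brundan and Kleshchev~\cite{BK} for cyclotomic quotients and by
Rouquier~\cite[Section~3.2]{R1} for localized affine algebras. Webster~\cite{W}
treats completions and many related algebras by matching polynomial
representations. Kong and Li~\cite{KoL} obtain the cyclotomic statement by
realizing both sides as one quotient of a common algebra.

Naisse and Vaz~\cite{NV} enlarged the KLR algebra $R(\nu)$ by an odd generator
$\Omega$, the floating dot. The result is a DG-algebra $(\cR(\nu),d_\Lambda)$ whose
homology is the cyclotomic KLR algebra. Maksimau and Vaz~\cite{MV} enlarged the
affine Hecke algebra $H_d$ by an odd generator $\theta$, obtaining a DG-algebra
$(\cH_d,\partial_\bQ)$. Their main theorem extends the BKR isomorphism to
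completions of these two DG-algebras.

Their proof, which is the only one we know of, goes through representations on
rings with $d$ even and $d$ odd variables. It needs three things:
\begin{itemize}\itemsep=0pt
\item a basis and a faithful representation of $\cH_d$ and of its completion
\cite[Section~2]{MV};
\item the same for $\cR(\nu)$, which rests on \cite[Section~3]{NV};
\item an $\Sy_d$-equivariant isomorphism between the two completed rings
\cite[Lemma~4.12]{MV}.
\end{itemize}
The homology of $\cH_d$ is then obtained from the theorem of Naisse and Vaz.

\begin{questions}\leavevmode
\begin{itemize}\itemsep=0pt
\item[(a)] Can the enhanced isomorphism be read off from the defining relations?
\item[(b)] Can the homology of $\cH_d$ be found without KLR algebras?
\end{itemize}
\end{questions}

We show that both can be done. The degenerate version and the $q$-version are
treated together, over an arbitrary field, and $\cH_d$ stands for either one. With
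the notation of Sections~\ref{sec:hecke} and~\ref{sec:klr}, the main statement is
the following, which comprises \cite[Theorems~4.13 and~4.15]{MV}.

\begin{mainthm}
In both versions, the DG-algebras $(\widehat\cH_\ba,\partial_\bQ)$ and
$(\widehat\cR(\nu),d_\Lambda)$ are isomorphic.
\end{mainthm}

Here is the idea. The classical isomorphism has the form
$T_r=\alpha_r\tau_r+\beta_r$, where $\alpha_r$ and $\beta_r$ are power series and
$\alpha_r$ is invertible. To match the differentials one puts $\theta=u\Omega$ for
another invertible power series $u$. Only one relation on each side is then not
obviously preserved, and a few lines of computation give
\[
T_1\theta T_1\theta+\theta T_1\theta T_1-(q-1)\theta T_1\theta
=\alpha_1s_1(\alpha_1)\,u\,s_1(u)\,
(\tau_1\Omega\tau_1\Omega+\Omega\tau_1\Omega\tau_1).
\]
So the two presentations define the same algebra, and none of the three items above
is needed. The only results we quote, apart from textbook algebra, are the standard
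bases and polynomial actions of the \emph{ordinary} algebras $H_d$ and $R(\nu)$
(Facts~\ref{fact:H} and~\ref{fact:R}).

The answer to the second question gives \cite[Propositions~4.17 and~4.18]{MV}.

\begin{mainprop}
The DG-algebra $(\cH_d,\partial_\bQ)$ has no homology in nonzero degrees, and its
homology in degree $0$ is the cyclotomic Hecke algebra $H_d^\bQ$.
\end{mainprop}

We prove it by showing that, as a complex, $\cH_d$ is a direct sum of $d!$ copies
of $\cH_1^{\otimes d}$. For the quivers considered here, the theorem of Naisse and
Vaz then becomes a corollary.

Several ingredients are borrowed. Section~\ref{ssec:bkr} is the classical argument
of \cite{R1}, used also in \cite{KoL,MV,W}, and is included for completeness. The
unit $u$ and the family of differentials $d_f$ appear in~\cite{MV}. In degree zero,
our factorization of $\cH_d$ is a variant of the inductive bases of
Lambropoulou~\cite{La} and of Ogievetsky and Poulain d'Andecy~\cite{OP}. The basis
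of $\cR(\nu)$ in~\cite{NV} likewise inserts each floating dot where its strand is
leftmost. Our contributions are the displayed identity and the treatment of the
homology by a factorization of complexes.

\subsubsection*{Plan of the paper}

Sections~\ref{sec:hecke} and~\ref{sec:klr} recall the definitions on the Hecke side
and on the KLR side. The isomorphism theorem is proved in
Sections~\ref{ssec:bkr}--\ref{ssec:main}. Section~\ref{ssec:homology}, which is not
needed for that proof, computes the homology.

\section{DG-enhanced Hecke algebras}\label{sec:hecke}

\subsection{The ring $\Pol_d$}

Fix a field $\Bbbk$ and an integer $d\ge1$; for $d=0$ there is nothing to prove.
We work in one of two settings.
\begin{itemize}\itemsep=0pt
\item \emph{Degenerate version:} $q=1$, $\epsilon=1$, $I\subseteq\Bbbk$ and
$\Pol_d=\Bbbk[X_1,\dots,X_d]$.
\item \emph{$q$-version:} $q\in\Bbbk\setminus\{0,1\}$, $\epsilon=0$,
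$I\subseteq\Bbbk^\times$ and $\Pol_d=\Bbbk[X_1^{\pm1},\dots,X_d^{\pm1}]$.
\end{itemize}
Put $\sigma(x)=qx+\epsilon$, so that $\sigma(i)\ne i$ for all $i\in I$. Fix
$\ba\in I^d$ and $\bQ=(Q_1,\dots,Q_\ell)\in I^\ell$. Let $\nu_i$ and $\Lambda_i$
count the occurrences of $i$ in $\ba$ and in $\bQ$, and set
\[
p=\prod_{r=1}^\ell(X_1-Q_r)=\prod_{i\in I}(X_1-i)^{\Lambda_i}.
\]
The symmetric group $\Sy_d$, with simple transpositions $s_1,\dots,s_{d-1}$,
permutes the variables. We write $\Sym_d=\Pol_d^{\Sy_d}$.

\subsection{Affine Hecke algebras}

The algebra $H_d$ is generated by $\Pol_d$ and $T_1,\dots,T_{d-1}$, subject to the
braid relations and
\begin{align}
T_r^2&=(q-1)T_r+q,\label{eq:quad}\\
T_rf&=s_r(f)T_r-\bigl((q-1)X_{r+1}+\epsilon\bigr)\frac{f-s_r(f)}{X_r-X_{r+1}}
\qquad(f\in\Pol_d).\label{eq:Tf}
\end{align}
In particular $T_r$ is invertible and $T_rX_r+\epsilon=qX_{r+1}T_r^{-1}$. The
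cyclotomic Hecke algebra is $H_d^\bQ=H_d/H_dpH_d$. Choose a reduced expression for
each $w\in\Sy_d$, and let $T_w$ be the corresponding product of generators.

\begin{fact}[{see \cite{Lu} and \cite[Section~3.1]{R1}}]\label{fact:H}
The $T_w$ form a basis of $H_d$ as a left $\Pol_d$-module. The action of $\Pol_d$
on itself extends to an action of $H_d$, given by
\begin{equation}\label{eq:Tact}
T_r=q+\frac{\sigma(X_r)-X_{r+1}}{X_r-X_{r+1}}(s_r-1).
\end{equation}
\end{fact}

\subsection{The algebra $\cH_d$ and its differential}

\begin{defn}[{\cite[Definitions~2.2 and~2.18]{MV}}]
The graded algebra $\cH_d$ is obtained from $H_d$, placed in degree $0$, by
adjoining an element $\theta$ of degree $1$ subject to
\begin{gather}
\theta^2=0,\qquad \theta f=f\theta\quad(f\in\Pol_d),\label{eq:H1}\\
T_r\theta=\theta T_r\quad(r>1),\qquad
T_1\theta T_1\theta+\theta T_1\theta T_1=(q-1)\theta T_1\theta.\label{eq:H2}
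\end{gather}
\end{defn}

Here and below, whatever involves $T_1$ or $\tau_1$ is omitted if $d=1$. The new
relations are homogeneous of positive degree, so the degree zero part of $\cH_d$
is $H_d$.

\begin{lem}\label{lem:diff}
If $f\in\Pol_d$ is fixed by $s_2,\dots,s_{d-1}$, then $\cH_d$ has a unique
differential $d_f$ that satisfies the graded Leibniz rule, vanishes on $H_d$ and
sends $\theta$ to $f$.
\end{lem}

\begin{proof}
Since $f$ commutes with $\theta$, with $\Pol_d$ and with $T_r$ for $r>1$, only the
last relation needs checking. Write $T=T_1$ and $\delta=Tf-s_1(f)T\in\Pol_d$. As
$T$ commutes with $f+s_1(f)$, we also have $\delta=fT-Ts_1(f)$. With
$y=s_1(f)\theta$, the Leibniz rule therefore gives
$d_f(\theta T\theta)=fT\theta-\theta Tf=[T,y]$. So the difference of the two sides
of the last relation is sent to
\[
T[T,y]+[T,y]T-(q-1)[T,y]=[T^2-(q-1)T,\,y]=0.
\]
Finally, $d_f^2$ is a derivation vanishing on the generators, so it is zero.
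\end{proof}

The differential of \cite{MV} is $\partial_\bQ=d_p$.

\begin{rem}\label{rem:diff}
The proof uses only three properties of $H_d$: each $T_r$ commutes with the
$s_r$-invariants of $\Pol_d$, and both $T_1f-s_1(f)T_1$ and $T_1^2-(q-1)T_1$ lie
in $\Pol_d$. It therefore applies also to the KLR generators $\tau_r$ below, with
$0$ in place of $q-1$.
\end{rem}

\subsection{Completion of $\cH_d$}

The ring $\Sym_d$ is central in $\cH_d$. Let $\m_\ba\subset\Sym_d$ be the ideal of
elements vanishing at $\ba$. For an algebra $B$ over a commutative ring with an
ideal $J$, we abbreviate $B/JB$ to $B/J$. Then
\[
\widehat\cH_\ba=\varprojlim_N\ \cH_d/\m_\ba^N
\]
inherits the differential $\partial_\bQ$. We take inverse limits degree by degree;
the proof of Theorem~\ref{thm:main} works unchanged for ungraded limits.

\section{DG-enhanced KLR algebras}\label{sec:klr}

Consider the quiver with vertex set $I$ and an arrow $i\to j$ whenever
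$i=\sigma(j)$. Let $h_{i,j}\in\{0,1\}$ be the number of arrows $i\to j$. Set
$\cQ_{i,j}(x,y)=(x-y)^{h_{i,j}}(y-x)^{h_{j,i}}$ for $i\ne j$, and $\cQ_{i,i}=0$.

\subsection{The algebra $R(\nu)$ and its polynomial action}

Let $\Seq(\nu)=\Sy_d\ba$ and
$\PolR_\nu=\bigoplus_{\bi\in\Seq(\nu)}\Bbbk[Y_1,\dots,Y_d]1_\bi$, where the $1_\bi$
are orthogonal idempotents. The group $\Sy_d$ acts on this ring by
$w(Y_r)=Y_{w(r)}$ and $w(1_\bi)=1_{w\bi}$. Put
\[
D_r(f)=\sum_{\bi\,:\,i_r=i_{r+1}}\frac{(f-s_r(f))1_\bi}{Y_r-Y_{r+1}}.
\]
The KLR algebra $R(\nu)$ is generated by $\PolR_\nu$ and
$\tau_1,\dots,\tau_{d-1}$, subject to
\begin{equation}\label{eq:tauf}
\tau_rf=s_r(f)\tau_r+D_r(f)\quad(f\in\PolR_\nu),\qquad
\tau_r^21_\bi=\cQ_{i_r,i_{r+1}}(Y_r,Y_{r+1})1_\bi,
\end{equation}
together with $\tau_r\tau_k=\tau_k\tau_r$ for $|r-k|>1$ and
\[
(\tau_r\tau_{r+1}\tau_r-\tau_{r+1}\tau_r\tau_{r+1})1_\bi
=\delta_{i_r,i_{r+2}}
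\frac{\cQ_{i_r,i_{r+1}}(Y_{r+2},Y_{r+1})-\cQ_{i_r,i_{r+1}}(Y_r,Y_{r+1})}
{Y_{r+2}-Y_r}\,1_\bi.
\]
Define $\tau_w$ using the chosen reduced expression of $w$.

\begin{fact}[{see \cite[Theorem~3.7 and Proposition~3.12]{R1} and
\cite{KL,R2}}]\label{fact:R}
The $\tau_w$ form a basis of $R(\nu)$ as a left $\PolR_\nu$-module. The action of
$\PolR_\nu$ on itself extends to an action of $R(\nu)$, given by
\begin{equation}\label{eq:tauact}
1_\bi\tau_r=
\begin{cases}
1_\bi(Y_r-Y_{r+1})^{-1}(1-s_r)&\text{if }i_r=i_{r+1},\\
1_\bi(Y_{r+1}-Y_r)^{h_{i_{r+1},i_r}}\,s_r&\text{if }i_r\ne i_{r+1}.
\end{cases}
\end{equation}
\end{fact}

The signs here are adapted to the relations above, which are those of \cite{MV}.
The generators of \cite{R1} are the $-\tau_r$.

\subsection{The algebra $\cR(\nu)$ and its differential}

The next definition is the diagrammatic one of \cite[Definition~3.1]{MV}, written
algebraically. The commutation relations express the isotopies of a floating dot.

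\begin{defn}
The graded algebra $\cR(\nu)$ is obtained from $R(\nu)$, placed in degree $0$, by
adjoining an element $\Omega$ of degree $1$ subject to
\begin{gather}
\Omega^2=0,\qquad \Omega f=f\Omega\quad(f\in\PolR_\nu),\label{eq:R1}\\
\tau_r\Omega=\Omega\tau_r\quad(r>1),\qquad
\tau_1\Omega\tau_1\Omega+\Omega\tau_1\Omega\tau_1=0.\label{eq:R2}
\end{gather}
\end{defn}

By Remark~\ref{rem:diff}, there is a differential $d_\Lambda$ on $\cR(\nu)$ that
vanishes on $R(\nu)$ and satisfies
\begin{equation}\label{eq:dLambda}
d_\Lambda(\Omega)=\sum_{\bi}(-Y_1)^{\Lambda_{i_1}}1_\bi.
\end{equation}

\subsection{Completion of $\cR(\nu)$}

In \cite{MV}, the algebra $\widehat\cR(\nu)$ is the completion along the ideals
$\cR(\nu)\m^N\cR(\nu)$, where $\m=(Y_1,\dots,Y_d)\subset\Bbbk[Y_1,\dots,Y_d]$. The
symmetric polynomials in the $Y_r$ are central in $\cR(\nu)$. Let $\n$ be the ideal
of those without constant term. Since $Y_r$ is a root of $\prod_k(x-Y_k)$, we have
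$\m^{d^2}\subseteq\n\,\Bbbk[Y_1,\dots,Y_d]\subseteq\m$. Hence
\[
\widehat\cR(\nu)=\varprojlim_N\ \cR(\nu)/\n^N.
\]

\section{The isomorphism theorem}

\subsection{The classical change of generators}\label{ssec:bkr}

Let $\hP=\bigoplus_{\bi\in\Seq(\nu)}\Bbbk[[Y_1,\dots,Y_d]]1_\bi$. This ring
contains $\PolR_\nu$. Put $\kappa_i=1$ in the degenerate version and $\kappa_i=i$
in the $q$-version, and embed $\Pol_d$ in $\hP$ by
\[
X_r1_\bi=(i_r+\kappa_{i_r}Y_r)1_\bi.
\]
This embedding is $\Sy_d$-equivariant, and it identifies $\hP1_\bi$ with the
completion of $\Pol_d$ at the point $\bi$.

Let $K$ be the product of the fraction fields of the rings $\hP1_\bi$. We read
\eqref{eq:Tact} and \eqref{eq:tauact} as defining elements $T_r$ and $\tau_r$ of
the skew group algebra $K\rtimes\Sy_d$. By Dedekind's lemma on the independence of
characters, an element of $K\rtimes\Sy_d$ that annihilates $\Pol_d$ or $\PolR_\nu$
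is zero. So Facts~\ref{fact:H} and~\ref{fact:R} give homomorphisms from $H_d$ and
$R(\nu)$ to $K\rtimes\Sy_d$. By \eqref{eq:tauact}, the first relation in
\eqref{eq:tauf} holds for all $f\in\hP$, with $D_r(f)\in\hP$.

\begin{lem}\label{lem:bkr}
We have $T_r=\alpha_r\tau_r+\beta_r$ with $\alpha_r\in\hP^\times$ and
$\beta_r\in\hP$.
\end{lem}

\begin{proof}
We multiply on the left by each $1_\bi$ in turn. The series
$\phi=(\sigma(X_r)-X_{r+1})1_\bi$ has constant term $\sigma(i_r)-i_{r+1}$.

If $i_r=i_{r+1}$, then $\phi$ is a unit of $\hP1_\bi$ and
$1_\bi T_r=-\kappa_{i_r}^{-1}\phi\,\tau_r+q1_\bi$.

If $i_r\ne i_{r+1}$, then $(X_r-X_{r+1})1_\bi$ is a unit, and
$1_\bi T_r=\gamma s_r+(q1_\bi-\gamma)$ with $\gamma=\phi/(X_r-X_{r+1})$. When
$i_{r+1}\ne\sigma(i_r)$, the series $\phi$ is a unit. When $i_{r+1}=\sigma(i_r)$,
it equals $\kappa_{i_{r+1}}(Y_r-Y_{r+1})1_\bi$. In both cases $\gamma$ is a unit
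times $(Y_{r+1}-Y_r)^{h_{i_{r+1},i_r}}$, so $\gamma s_r$ is a unit times
$1_\bi\tau_r$.
\end{proof}

Let $A\subset K\rtimes\Sy_d$ be the subalgebra generated by $\hP$ and the $\tau_r$,
or equivalently by $\hP$ and the $T_r$. It receives homomorphisms from $H_d$ and
$R(\nu)$, and the elements of $\m_\ba$ and $\n$ are central in it.

\begin{lem}\label{lem:compl}
Each of the ideals $\m_\ba\hP$ and $\n\hP$ contains a power of the other. For every
$N$, the natural maps give isomorphisms
\begin{align*}
\Pol_d/\m_\ba^N&\simeq\hP/\m_\ba^N,& H_d/\m_\ba^N&\simeq A/\m_\ba^N,\\
\PolR_\nu/\n^N&\simeq\hP/\n^N,& R(\nu)/\n^N&\simeq A/\n^N.
\end{align*}
\end{lem}

\begin{proof}
Modulo $\m_\ba$ we have $\prod_r(x-X_r)=\prod_r(x-a_r)$. So the primes of $\Pol_d$
containing $\m_\ba$ are exactly the maximal ideals of the points of $\Sy_d\ba$.
Hence $\Pol_d/\m_\ba^N$ is Artinian and is the product of its completions at these
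points, which is $\hP/\m_\ba^N$. Also, $\m_\ba\hP$ has radical
$(Y_1,\dots,Y_d)$. The same argument for the variables $Y_r$ and the point $0$
gives $\PolR_\nu/\n^N\simeq\hP/\n^N$, and shows that $\n\hP$ has the same radical.
As $\hP$ is Noetherian, this proves the first claim and the left column.

The right column follows from the left one and Facts~\ref{fact:H}
and~\ref{fact:R}, once we know that $\{T_w\}$ and $\{\tau_w\}$ are left
$\hP$-bases of $A$. By \eqref{eq:tauf} and Lemma~\ref{lem:bkr}, elements of $\hP$
can be moved to the left of the $\tau_r$ and of the $T_r$. Thus
$A=\hP\cdot R(\nu)=\hP\cdot H_d$, and both families span. They are independent
because $T_w$ and $\tau_w$ lie in $K^\times w+\sum_vKv$, where $v$ runs over the
permutations shorter than $w$.
\end{proof}

\subsection{Comparison of the relations for the odd generators}

\begin{lem}\label{lem:key}
Adjoin to $A$ an element $\Omega$ that commutes with $\hP$ and has square zero. Let
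$u\in\hP^\times$ be fixed by $s_2,\dots,s_{d-1}$, and put $\theta=u\Omega$. Then
\begin{align}
[T_r,\theta]&=\alpha_ru\,[\tau_r,\Omega]\qquad(r>1),\label{eq:key1}\\
T_1\theta T_1\theta+\theta T_1\theta T_1-(q-1)\theta T_1\theta
&=\alpha_1s_1(\alpha_1)\,u\,s_1(u)\,
(\tau_1\Omega\tau_1\Omega+\Omega\tau_1\Omega\tau_1).\label{eq:key2}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{eq:key1} holds because $\theta$ commutes with $\alpha_r$ and
$\beta_r$, and $u$ commutes with $\tau_r$.

For \eqref{eq:key2}, drop the index $1$ and write $\bar f=s_1(f)$. Thus
$T=\alpha\tau+\beta$, $\tau f=\bar f\tau+D(f)$ and $\tau^2\in\hP$. The elements $1$
and $\tau$ are independent over $\hP$. The coefficient of $\tau$ in
$T^2=(\alpha\tau+\beta)^2$ is $\alpha(D(\alpha)+\beta+\bar\beta)$, and by
\eqref{eq:quad} it is also $(q-1)\alpha$. Hence
\begin{equation}\label{eq:trace}
D(\alpha)+\beta+\bar\beta=q-1.
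\end{equation}
Put $z=\Omega\tau\Omega$. Since $\Omega f\Omega=0$ for all $f\in\hP$, we have
\[
zf=\bar fz\qquad\text{and}\qquad\theta T\theta=u\bar u\,\alpha z.
\]
The element $u\bar u$ is $s_1$-invariant, so it commutes with $\tau$. Therefore
\begin{align*}
T\theta T\theta&=u\bar u\,(\alpha\tau+\beta)\alpha z
=u\bar u\,\alpha\bigl(\bar\alpha\,\tau z+(D(\alpha)+\beta)z\bigr),\\
\theta T\theta T&=u\bar u\,\alpha z(\alpha\tau+\beta)
=u\bar u\,\alpha\bigl(\bar\alpha\,z\tau+\bar\beta z\bigr).
\end{align*}
By \eqref{eq:trace}, the sum of these two lines is
$u\bar u\,\alpha\bar\alpha\,(\tau z+z\tau)+(q-1)\theta T\theta$.
\end{proof}

\subsection{The DG-enhanced isomorphism}\label{ssec:main}

\begin{thm}\label{thm:main}
In both versions, the DG-algebras $(\widehat\cH_\ba,\partial_\bQ)$ and
$(\widehat\cR(\nu),d_\Lambda)$ are isomorphic.
\end{thm}

\begin{proof}
Let $\cA$ be obtained from $A$ by adjoining $\Omega$ in degree $1$, subject to
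\eqref{eq:R1} and \eqref{eq:R2} with $\hP$ in place of $\PolR_\nu$. By
Remark~\ref{rem:diff}, formula \eqref{eq:dLambda} defines a differential
$d_\Lambda$ on $\cA$. Define $u\in\hP$ by
\[
u1_\bi=(-\kappa_{i_1})^{\Lambda_{i_1}}
\prod_{i\in I,\ i\ne i_1}(X_1-i)^{\Lambda_i}\,1_\bi.
\]
It is a unit fixed by $s_2,\dots,s_{d-1}$. Since
$(X_1-i_1)1_\bi=\kappa_{i_1}Y_11_\bi$, the element $\theta=u\Omega$ satisfies
$d_\Lambda(\theta)=p$.

Now take $\theta$ as a generator in place of $\Omega$. As $u$ is a unit of the
commutative ring $\hP$, the relations \eqref{eq:R1} are equivalent to
\eqref{eq:H1}, both taken for all $f\in\hP$. Given these, Lemma~\ref{lem:key} shows
that \eqref{eq:R2} is equivalent to \eqref{eq:H2}. So $\cA$ is also the algebra
obtained from $A$ by adjoining $\theta$, subject to \eqref{eq:H1} and
\eqref{eq:H2} with $\hP$ in place of $\Pol_d$.

The two presentations give homomorphisms of DG-algebras
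\[
(\cH_d,\partial_\bQ)\longrightarrow(\cA,d_\Lambda)
\longleftarrow(\cR(\nu),d_\Lambda).
\]
For each $N$ they induce isomorphisms
\[
\cH_d/\m_\ba^N\simeq\cA/\m_\ba^N,\qquad \cR(\nu)/\n^N\simeq\cA/\n^N.
\]
Indeed, by Lemma~\ref{lem:compl}, in each case the two sides arise from the same
algebra by adjoining the same generator with the same relations. By the first claim
of that lemma, the $\m_\ba$-adic and $\n$-adic filtrations of $\cA$ are cofinal.
Hence
\[
\widehat\cH_\ba\simeq\varprojlim_N\cA/\m_\ba^N
\simeq\varprojlim_N\cA/\n^N\simeq\widehat\cR(\nu)
\]
as DG-algebras.
\end{proof}

\subsection{The homology of $\cH_d$ and $\cR(\nu)$}\label{ssec:homology}

Let $C=\cH_1=\Pol_1\oplus\Pol_1\theta$, and let $F\subset H_d$ be the subalgebra
generated by the $T_r$. Put $g_1=1$ and $g_k=T_{k-1}\cdots T_1$. Consider the graded
linear map
\[
\Phi\colon C^{\otimes d}\otimes F\to\cH_d,\qquad
x_1\otimes\dots\otimes x_d\otimes t\mapsto g_1x_1\,g_2x_2\cdots g_dx_d\,t.
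\]
For every $f\in\Pol_1$, the Leibniz rule shows that $\Phi$ commutes with $d_f$.
Here the source is a tensor product of complexes, with zero differential on $F$.

\begin{lem}\label{lem:factor}
The map $\Phi$ is bijective.
\end{lem}

\begin{proof}
The case $d=1$ is trivial. Let $V$ be the image of $\Phi$. A product of subspaces
denotes the span of the products of their elements. For $k<d$, we also write
$\cH_k$ for the image of $\cH_k$ in $\cH_d$.

\smallskip
\emph{Step 1: surjectivity for $d=2$.} Write $T=T_1$. Since
$F=\Bbbk+\Bbbk T^{\pm1}=T^{\pm1}F$, we have
\[
V=CTCF=CFCF=CT^{-1}CF.
\]
The element $X_2$ commutes with $C$, and $qX_2T^{-1}=TX_1+\epsilon\in FC$. In the
$q$-version we also have $X_2^{-1}T=qT^{-1}X_1^{-1}\in FC$. Hence
$\Pol_2V\subseteq V$. The subspace
\[
W=F+\theta F+T\theta F+\theta T\theta F\subseteq V
\]
is stable under left multiplication by $\theta$ and $T$, by \eqref{eq:quad},
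\eqref{eq:H1} and \eqref{eq:H2}. So it contains all words in $\theta$ and $T$.
Moving polynomials to the left, we get $\cH_2=\Pol_2W\subseteq V$.

\smallskip
\emph{Step 2: surjectivity for $d>2$.} Let $F'$ be the subalgebra generated by
$T_2,\dots,T_{d-1}$. It commutes with $C$. We have $F=F'+F'T_1F'$, because
$\Sy_1\times\Sy_{d-1}$ has two double cosets in $\Sy_d$. The braid relations give
$T_rg_d=g_dT_{r+1}$ for $r\le d-2$. Consequently $g_dF'\subseteq\cH_{d-1}g_d$ and,
by induction on $d$, $V=\cH_{d-1}g_dCF$. Using Step~1, we find
\[
VC\subseteq\cH_{d-1}\,T_{d-1}\cdots T_2\,\cH_2F
=\cH_{d-1}\,T_{d-1}\cdots T_2\,CT_1CF=V.
\]
Moreover $1\in V$ and $VF\subseteq V$. Since $C$ and $F$ generate $\cH_d$, we get
$V=\cH_d$.

\smallskip
\emph{Step 3: injectivity in degree $0$.} All exponents in this step are
nonnegative in the degenerate version. By \eqref{eq:Tf},
\[
T_kX_k^m\in X_{k+1}^mT'+\sum_{|j|<|m|}X_{k+1}^j\Pol_k,
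\]
where $T'=qT_k^{-1}$ for $m>0$ and $T'=T_k$ for $m\le0$. Induction on $k$ gives
units $v_{k,m}\in F$ such that
\[
g_kX_1^m\in X_k^mv_{k,m}+\sum_{|j|<|m|}X_k^j\Pol_{k-1}F.
\]
For $0\le k\le d$, define $\Phi_k\colon\Pol_1^{\otimes k}\otimes F\to\Pol_kF$ by
$x_1\otimes\dots\otimes x_k\otimes t\mapsto g_1x_1\cdots g_kx_kt$. The element
$g_1x_1\cdots g_{k-1}x_{k-1}$ lies in $H_{k-1}$, so it commutes with $X_k$ and
preserves $\Pol_{k-1}F$. Thus, for $x\in\Pol_1^{\otimes(k-1)}$,
\[
\Phi_k(x\otimes X_1^m\otimes t)\in
X_k^m\,\Phi_{k-1}(x\otimes v_{k,m}t)+\sum_{|j|<|m|}X_k^j\Pol_{k-1}F.
\]
The sum of the spaces $X_k^j\Pol_{k-1}F$ is direct by Fact~\ref{fact:H}. Looking at
a term with $|m|$ maximal, we see that $\Phi_k$ is injective if $\Phi_{k-1}$ is.
Since $\Phi_0$ is the identity of $F$, the map $\Phi_d$ is injective.

\smallskip
\emph{Step 4: injectivity in all degrees.} Identify the source of $\Phi$ with the
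free $\Pol_d$-module $\Pol_d\otimes\bigwedge(\theta_1,\dots,\theta_d)\otimes F$. Then
$d_f$ becomes $\sum_kf(X_k)\,\partial/\partial\theta_k$. Suppose that
$\ker\Phi\ne0$, and let $v$ be a nonzero homogeneous element of $\ker\Phi$ of least
degree. Each $d_f$ preserves $\ker\Phi$ and lowers the degree, so
\[
\sum_{k=1}^dX_k^m\,\frac{\partial v}{\partial\theta_k}=0\qquad(0\le m<d).
\]
The Vandermonde determinant is a nonzero element of the domain $\Pol_d$, so all the
$\partial v/\partial\theta_k$ vanish. Hence $v$ has degree $0$, contradicting
Step~3.
\end{proof}

\begin{prop}\label{prop:homology}
The DG-algebra $(\cH_d,\partial_\bQ)$ has no homology in nonzero degrees, and its
homology in degree $0$ is the cyclotomic Hecke algebra $H_d^\bQ$.
\end{prop}

\begin{proof}
The complex $(C,\partial_\bQ)$ is the injective map $\Pol_1\to\Pol_1$ of
multiplication by $p$, so its homology lies in degree $0$. By
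Lemma~\ref{lem:factor} and the K\"unneth formula over $\Bbbk$, the same holds for
$\cH_d$. The homology in degree $0$ is
$H_d/\partial_\bQ(H_d\theta H_d)=H_d/H_dpH_d$.
\end{proof}

The proof also shows that $H_d^\bQ$ has dimension $\ell^dd!$. Let $H_\ba^\bQ$ be its
largest direct factor on which $\m_\ba$ acts nilpotently. Let $R^\Lambda(\nu)$ be
the cyclotomic KLR algebra, that is, the quotient of $R(\nu)$ by the ideal generated
by the elements $Y_1^{\Lambda_{i_1}}1_\bi$. We recover
\cite[Proposition~4.19 and Corollary~4.20]{MV} and, for our quivers, the theorem of
Naisse and Vaz.

\begin{cor}
The homology of each of $\widehat\cH_\ba$, $\widehat\cR(\nu)$ and $\cR(\nu)$ lies in
degree $0$ and is isomorphic to $H_\ba^\bQ\simeq R^\Lambda(\nu)$.
\end{cor}

\begin{proof}
Each homogeneous component $H_d\theta H_d\cdots\theta H_d$ of $\cH_d$ is finitely
generated over the Noetherian central subring $\Sym_d$, because $H_d$ is. The
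differential is $\Sym_d$-linear, so completion commutes with homology. By
Proposition~\ref{prop:homology} and Theorem~\ref{thm:main}, both $\widehat\cH_\ba$
and $\widehat\cR(\nu)$ have homology $H_\ba^\bQ$, placed in degree $0$.

In the same way, each homology group $M$ of $\cR(\nu)$ is finitely generated over
the symmetric polynomials in the $Y_r$, and its $\n$-adic completion is the
corresponding homology group of $\widehat\cR(\nu)$. The module $M$ is graded: the
relations and $d_\Lambda$ are homogeneous if $Y_r$ has degree $2$, $\Omega1_\bi$ has
degree $2\Lambda_{i_1}$, and $\tau_r1_\bi$ has degree
$h_{i_r,i_{r+1}}+h_{i_{r+1},i_r}-2\delta_{i_r,i_{r+1}}$. The completion of $M$ is
finite dimensional, so the chain $\n^NM$ stabilizes. By the graded Nakayama lemma
it stabilizes at $0$, and $M$ equals its completion. Finally, the homology of
$\cR(\nu)$ in degree $0$ is $R^\Lambda(\nu)$ by \eqref{eq:dLambda}.
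\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BK}
Brundan J., Kleshchev A., Blocks of cyclotomic Hecke algebras and Khovanov--Lauda
algebras, \emph{Invent. Math.} \textbf{178} (2009), 451--484, arXiv:0808.2032.

\bibitem{KL}
Khovanov M., Lauda A.D., A diagrammatic approach to categorification of quantum
groups~I, \emph{Represent. Theory} \textbf{13} (2009), 309--347.

\bibitem{KoL}
Kong F., Li Z.-W., The Brundan--Kleshchev isomorphism revisited, arXiv:2102.06473.

\bibitem{La}
Lambropoulou S., Knot theory related to generalized and cyclotomic Hecke algebras
of type~$B$, \emph{J.~Knot Theory Ramifications} \textbf{8} (1999), 621--658,
arXiv:math/0405504.

\bibitem{Lu}
Lusztig G., Affine Hecke algebras and their graded version,
\emph{J.~Amer. Math. Soc.} \textbf{2} (1989), 599--635.

\bibitem{MV}
Maksimau R., Vaz P., DG-enhanced Hecke and KLR algebras, \emph{SIGMA} \textbf{19}
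(2023), 095, 24~pages, arXiv:1906.03055.

\bibitem{NV}
Naisse G., Vaz P., 2-Verma modules, \emph{J.~Reine Angew. Math.} \textbf{782}
(2022), 43--108, arXiv:1710.06293.

\bibitem{OP}
Ogievetsky O.V., Poulain d'Andecy L., Induced representations and traces for chains
of affine and cyclotomic Hecke algebras, \emph{J.~Geom. Phys.} \textbf{87} (2015),
354--372, arXiv:1312.6980.

\bibitem{R1}
Rouquier R., 2-Kac--Moody algebras, arXiv:0812.5023.

\bibitem{R2}
Rouquier R., Quiver Hecke algebras and 2-Lie algebras, \emph{Algebra Colloq.}
\textbf{19} (2012), 359--410, arXiv:1112.3619.

\bibitem{W}
Webster B., On graded presentations of Hecke algebras and their generalizations,
\emph{Algebr. Comb.} \textbf{3} (2020), 1--38, arXiv:1305.0599.

\end{thebibliography}
\end{document}
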